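\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\GS}{\mathcal G}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rk}{rank}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\begin{document}

\title[The $GL(2)$ P\'olya-Vinogradov inequality]{Parseval's identity, non-abelian Gauss sums and the P\'olya-Vinogradov inequality for $GL(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the P\'olya-Vinogradov inequality of Ganguly and Rajan for $GL(2,\F_p)$, with a smaller constant. One application of Parseval's identity bounds the singular and the non-singular Gauss sums together. The proof evaluates no Gauss sum, and uses neither Kondo's theorem nor the classification of the representations of $GL(2,\F_p)$. We also show that a restriction on the size of the box of summation is necessary.
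\end{abstract}

\maketitle

\section{Introduction}

The inequality of P\'olya and Vinogradov says that the sum of a non-principal Dirichlet character modulo $q$ over an interval is $O(\sqrt q\log q)$ (see \cite[Ch.~23]{Dav}). For a prime modulus its proof has two steps: one bounds the Gauss sums, and then one sums geometric series. The first step does not require the value of any Gauss sum. The sums at the non-zero frequencies all have the same modulus, and Parseval's identity determines it.

Ganguly and Rajan \cite{GR} found an analogue of this inequality for $GL(2,\F_p)$. Their proof rests on the explicit evaluation of all the Gauss sums of that group. The purpose of this note is to show that, here too, Parseval's identity is enough.

\subsection{The $GL(2)$ bound}
Throughout, $p$ is an odd prime, $G=GL(2,\F_p)$ and $e_p(z)=e^{2\pi iz/p}$. Representations are complex and finite dimensional. A representation $\rho$ of $G$ has dimension $d(\rho)$ and character $\chi_\rho$. We put $\chi_\rho=0$ on the singular elements of $M(2,\F_p)$, and we evaluate $\chi_\rho$ on integer matrices by reducing them modulo $p$.

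\begin{definition}
A \emph{matrix interval} is a set $\mathbf I=\{(a_{ij})\in M(2,\Z): a_{ij}\in I_{ij}\}$, where the four $I_{ij}$ are finite sets of consecutive integers. The \emph{height} of $A=(a_{ij})$ is $h(A)=\max|a_{ij}|$.
\end{definition}

\begin{theorem}\label{main}
Let $\rho$ be a representation of $G$ with no non-zero $G$-invariant vector, for instance a non-trivial irreducible representation. Let $c>0$, and let $\mathbf I$ be a matrix interval with $|I_{ij}|\le cp$ for all $i,j$. Then
\begin{equation}\label{eq:main}
\Bigl|\sum_{A\in\mathbf I}\chi_\rho(A)\Bigr|\le d(\rho)\,p^2\bigl((c+\log p)^4-c^4\bigr).
\end{equation}
\end{theorem}

For the matrices of bounded height we may take $c=(2[x]+1)/p$, which gives the following.

\begin{corollary}\label{height}
With $\rho$ as above,
\begin{equation}\label{eq:height}
\Bigl|\sum_{h(A)\le x}\chi_\rho(A)\Bigr|\le 16\,d(\rho)\,p^2(\log p)^4
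\end{equation}
whenever $x\ge1$ and $2[x]+1\le p\log p$. For $p\ge 11$ this range contains $1\le x\le p$.
\end{corollary}

\noindent\textbf{Remarks}

\noindent 1. The right side of \eqref{eq:main} is at most $C\,d(\rho)p^2(\log p)^4$, with $C=(c+1)^4$ for all odd $p$ and $C=\bigl(\frac{c+2}{2}\bigr)^4$ for $p\ge11$. Thus Theorem \ref{main} contains the general form of the main theorem of Ganguly and Rajan, \cite[Theorem 1.4]{GR}, where the constant for $p\ge 11$ is $\bigl(\frac{c+3}{2}\bigr)^4$. All our references to \cite{GR} are to the arXiv text.

\noindent 2. In \cite[Theorem 1.2]{GR} the bound \eqref{eq:height} is asserted for every $x\ge1$, by a reduction to the case $x<p$. That reduction is not valid, since removing complete periods from a large box leaves long slabs. In fact the assertion for unrestricted $x$ is false, whatever the constant (see Prop.~\ref{large}). The bound \eqref{eq:main} with $c=(2[x]+1)/p$ holds for every $x$.

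\subsection{Non-abelian Gauss sums}
For $A\in M(2,\F_p)$, the Gauss sum of Lamprecht \cite{L} is the operator
\[
\GS(\rho,A)=\sum_{X\in G}\rho(X)\,e_p(\tr(AX)).
\]
All the difficulty of Theorem \ref{main} lies in the following estimate, which for irreducible $\rho$ is due to Ganguly and Rajan \cite[Theorem 1.10]{GR}.

\begin{theorem}\label{gauss}
If $\rho$ has no non-zero $G$-invariant vector, then $\GS(\rho,0)=0$ and
\[
|\tr\GS(\rho,A)|\le d(\rho)\,p^2\qquad\text{for all }A\in M(2,\F_p).
\]
\end{theorem}

The only earlier proof known to us is the one in \cite{GR}, and it has two parts. For invertible $A$ it quotes Kondo's evaluation of the Gauss sums \cite{Ko}, which depends on Green's determination of the characters of $GL(n,\F_p)$ \cite{G}. For singular $A$ it uses the classification of the irreducible representations and the Bruhat decomposition, and computes the traces case by case in models of the principal series and of the Steinberg representation.

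Among related works, Li and Hu \cite{LH} evaluate the Gauss sums of the characters $\eta\circ\det$ of $GL(n,\F_q)$ at matrices of every rank by elementary means. Macdonald \cite{M} places Kondo's sums in a finite Godement-Jacquet theory, and Yost-Wolff and Zelingher \cite[Lemma 2.11]{YZ} give a vanishing criterion at singular matrices. We use none of these results.

\subsection{Main ideas of the proof and plan of the paper}
The Hilbert-Schmidt norm of $\GS(\rho,A)$ depends only on the rank of $A$. Parseval's identity therefore bounds it in terms of the number of matrices of that rank, and for invertible $A$ this already proves Theorem \ref{gauss}. The matrices of rank one are fewer, by a factor less than $p-1$. For them, however, the operator $\GS(\rho,A)$ has rank at most $d(\rho)/(p-1)$, and this recovers the loss when we pass from the norm to the trace.

Two ingredients are taken from \cite{GR}. One is the observation that singular Gauss sums are governed by the vectors fixed by a mirabolic subgroup \cite[\S3.2]{GR}. The other is the passage from Gauss sums to box sums, which is the classical completion method. In bounding the number of fixed vectors we let the diagonal matrices permute the eigenspaces of a unipotent subgroup. This device is borrowed from the usual proof of Frobenius's lower bound for the dimension of a non-trivial representation of $SL(2,\F_p)$. Our contribution is to combine the rank bound with Parseval's identity, in place of all the evaluations.

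We bound the fixed vectors in \S2, prove Theorem \ref{gauss} in \S3 and deduce Theorem \ref{main} in \S4. The last section, which the proof does not need, contains the example for large heights and a short derivation of the exact values of the singular Gauss sums.

\section{Invariant vectors in representations of $GL(2,\F_p)$}

In \S\S2--4 we fix a representation $\rho$ on a space $V$ with $V^G=0$, and we write $d=d(\rho)$ and $\GS(A)=\GS(\rho,A)$. Put
\[
H=\left\{\begin{pmatrix}a&b\\0&1\end{pmatrix}: a\in\F_p^*,\ b\in\F_p\right\},\qquad
D_a=\begin{pmatrix}a&0\\0&1\end{pmatrix},\qquad
u_s=\begin{pmatrix}1&0\\s&1\end{pmatrix}.
\]
The subgroup $H$ and the $u_s$ generate $G$, because the upper and lower unipotent matrices generate $SL(2,\F_p)$ and $\det D_a=a$.

\begin{lemma}\label{fixed}
The space $V^H$ of $H$-invariant vectors has dimension at most $d/(p-1)$.
\end{lemma}

\begin{proof}
Write $V=\bigoplus_{t\in\F_p}V_t$, where each $u_s$ acts on $V_t$ by the scalar $e_p(st)$. Since $u_sD_a=D_au_{as}$, we have $\rho(D_a)V_t=V_{at}$. So the $p-1$ spaces $V_t$ with $t\ne0$ have the same dimension, and $\dim V_1\le d/(p-1)$.

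Let $v=\sum_t v_t$ lie in $V^H$. As $D_a\in H$, we have $v_a=\rho(D_a)v_1$ for all $a\neq0$. If $v_1=0$, then $v=v_0$ is fixed by every $u_s$ as well as by $H$, so $v\in V^G=0$. Hence $v\mapsto v_1$ embeds $V^H$ in $V_1$.
\end{proof}

\section{Gauss sums: Proof of Theorem \ref{gauss}}

Choose an inner product on $V$ for which $\rho$ is unitary, and put $\|T\|^2=\tr(TT^*)$ for an operator $T$ on $V$. Then
\begin{equation}\label{cs}
|\tr T|^2\le \rk(T)\,\|T\|^2 .
\end{equation}
Indeed, in an orthonormal basis that begins with a basis of the image of $T$, at most $\rk(T)$ diagonal entries are non-zero, and we apply the Cauchy-Schwarz inequality.

For $g_1,g_2\in G$, the change of variable $Y=g_2Xg_1$ gives
\begin{equation}\label{equi}
\GS(g_1Ag_2)=\rho(g_2)^{-1}\,\GS(A)\,\rho(g_1)^{-1}.
\end{equation}
So the norm and the rank of $\GS(A)$ depend only on the rank of $A$. Parseval's identity on the additive group $M(2,\F_p)$, applied to each matrix entry of $\rho$ extended by zero, gives
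\[
\sum_{B\in M(2,\F_p)}\|\GS(B)\|^2=p^4\sum_{X\in G}\|\rho(X)\|^2=p^4\,|G|\,d .
\]
Let $A$ have rank $r$, and let $N_r$ be the number of matrices of rank $r$. Keeping only these $N_r$ equal terms on the left and using \eqref{cs}, we obtain
\begin{equation}\label{key}
|\tr\GS(A)|^2\le p^4d\cdot\frac{|G|}{N_r}\,\rk\GS(A).
\end{equation}
It remains to check that $\frac{|G|}{N_r}\rk\GS(A)\le d$.

\smallskip
\noindent\emph{Rank two.} Here $N_2=|G|$ and $\rk\GS(A)\le d$.

\noindent\emph{Rank one.} Choosing a line and then a non-zero linear map onto it, we find $N_1=(p+1)(p^2-1)$. As $|G|=p(p-1)(p^2-1)$, we have $|G|/N_1<p-1$. The matrix $E=\mat0001$ satisfies $Eg=E$ for all $g\in H$, so by \eqref{equi} the image of $\GS(E)$ lies in $V^H$. By Lemma \ref{fixed}, $\rk\GS(A)=\rk\GS(E)\le d/(p-1)$.

\noindent\emph{Rank zero.} By \eqref{equi} the image of $\GS(0)$ lies in $V^G$, so $\GS(0)=0$.

\smallskip
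This proves Theorem \ref{gauss}. \qed

\section{The $GL(2)$ P\'olya-Vinogradov inequality: Proof of Theorem \ref{main}}

Represent $\F_p$ by the integers $b$ with $|b|<p/2$. Put $w(0)=c$, and $w(b)=1/(2|b|)$ for $b\ne0$. For $b\neq 0$, the sum of $e_p(-bn)$ over an interval is a geometric series of modulus at most $|\sin(\pi b/p)|^{-1}\le p/(2|b|)$. Hence
\[
\Bigl|\frac1p\sum_{n\in I_{ij}}e_p(-bn)\Bigr|\le w(b)\qquad\text{for all }b\in\F_p.
\]
By the convexity of $1/t$,
\[
\sum_{b\in\F_p}w(b)=c+\sum_{b=1}^{(p-1)/2}\frac1b\le c+\int_{1/2}^{p/2}\frac{dt}{t}=c+\log p .
\]
Fourier inversion on $M(2,\F_p)$ gives $\chi_\rho(A)=p^{-4}\sum_B\tr\GS(B)\,e_p(-\tr(BA))$ for every $A$, singular or not. Since $\tr(BA)=\sum_{i,j}b_{ji}a_{ij}$, summing over $\mathbf I$ yields
\[
\sum_{A\in\mathbf I}\chi_\rho(A)=\sum_{B\in M(2,\F_p)}\tr\GS(B)\prod_{i,j}\Bigl(\frac1p\sum_{n\in I_{ij}}e_p(-b_{ji}n)\Bigr).
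\]
By Theorem \ref{gauss}, the modulus of this sum is at most
\[
dp^2\sum_{B\ne0}\prod_{i,j}w(b_{ji})\le dp^2\bigl((c+\log p)^4-c^4\bigr).
\]
This proves Theorem \ref{main}. \qed

\section{Two complements}

\subsection{Growth of the sums at large height}
The next result shows that no bound independent of $x$ can hold in \eqref{eq:height} for all $x$.

\begin{proposition}\label{large}
Let $p\ge5$, let $\eta$ be a non-trivial character of $\F_p^*$ with $\eta(-1)=1$, and let $\rho=\eta\circ\det$. For integers $k\ge1$,
\[
\sum_{h(A)\le kp+1}\chi_\rho(A)=32pk^2+O(pk),
\]
with an absolute implied constant.
\end{proposition}

\begin{proof}
Put $\eta(0)=0$ and $J=\{-1,0,1\}\subset\F_p$. The integers $n$ with $|n|\le kp+1$ cover $\F_p$ exactly $2k$ times and $J$ once more. So our sum is $\sum_T(2k)^{4-|T|}S_T$. Here $T$ runs over the subsets of the four matrix positions, and $S_T$ is the sum of $\eta(\det X)$ over those $X\in M(2,\F_p)$ whose entries in the positions $T$ lie in $J$.

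If $T$ misses a row or a column, then multiplying that row or column by $a\in\F_p^*$ shows that $S_T=\eta(a)S_T$, whence $S_T=0$. The sets with $|T|\ge3$ contribute $O(pk)$. Only the two diagonals remain. For $y\in\F_p$ we have $\sum_{s,t\in\F_p}\eta(y-st)=p\,\eta(y)$, since the sum over $t$ vanishes unless $s=0$. As $\eta(-1)=1$, each diagonal therefore has $S_T=p\bigl(\sum_{a\in J}\eta(a)\bigr)^2=4p$. Together they contribute $(2k)^2\cdot8p$.
\end{proof}

\subsection{Values of the singular Gauss sums}
The exact values can also be found without models of the representations. For a character $\omega$ of $\F_p^*$ and $a\in\F_p$, put $g(\omega,a)=\sum_{z\ne0}\omega(z)e_p(az)$.

\begin{proposition}\label{exact}
Let $\rho$ be a non-trivial irreducible representation of $G$ on $V$, with central character $\omega$, and let $m=\dim V^H$. If $A$ has rank one and trace $a$, then
\[
\tr\GS(\rho,A)=\begin{cases}p(p-1)\,m\,g(\omega,a)&\text{if }a\ne0,\\ p^2\,m\,g(\omega,0)&\text{if }a=0.\end{cases}
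\]
\end{proposition}

\begin{proof}
By \eqref{equi} we may conjugate $A$, and so assume that $A=\mat0b0a$. Let $\kappa(y,z)$ be the sum of $\chi_\rho(X)$ over the $X\in G$ with bottom row $(y,z)$. Then
\[
\tr\GS(\rho,A)=\sum_{(y,z)\ne(0,0)}\kappa(y,z)\,e_p(by+az).
\]
The elements of $G$ with bottom row $(0,z)$ form the coset $zH$, so $\kappa(0,z)=p(p-1)m\,\omega(z)$. These rows contribute $p(p-1)m\,g(\omega,a)$.

For $\gamma\in H$, the bottom row of $\gamma^{-1}X\gamma$ is $(y,z)\gamma$, and $H$ acts transitively on the $p(p-1)$ rows with $y\ne0$. So $\kappa$ is constant on these rows. Since $\sum_{X\in G}\chi_\rho(X)=0$, the constant is $-m\,g(\omega,0)$. Finally, the sum of $e_p(by+az)$ over these rows is $0$ if $a\neq0$. It is $-p$ if $a=0$, for then $b\ne0$.
\end{proof}

\begin{remark}
To compare with \cite[Theorem 1.8]{GR}, recall that $\mathrm{Ind}_H^G1$ is the sum of the trivial representation, the Steinberg representation $St$ and the principal series representations $I_{\eta,1}$ with $\eta\ne1$, each taken once (induce in stages and see \cite[\S5.2]{FH}). By Frobenius reciprocity, $m=1$ for $St$, where $\omega=1$, and for $I_{\eta,1}$, where $\omega=\eta$. For all other non-trivial irreducible $\rho$ we have $m=0$.

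We recover the values given in \cite{GR}, with one exception. For a non-zero nilpotent matrix $N$ we find $\tr\GS(I_{\eta,1},N)=0$ instead of $p(p-1)g(\eta,1)$. This can be confirmed directly: $N$ is conjugate to $zN$ for every $z\ne0$, while $\GS(I_{\eta,1},zN)=\eta(z)^{-1}\GS(I_{\eta,1},N)$ by \eqref{equi}. The correction does not affect the bound \cite[Theorem 1.10]{GR}. The value $\tr\GS(St,N)=p^2(p-1)$, with $d(St)=p$, shows that Theorem \ref{gauss} is asymptotically sharp at singular matrices.
\end{remark}

\end{document}
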